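\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{{\bf p}}
\newcommand{\Sol}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Speed of propagation of non-negative solutions]{The speed of propagation of non-negative solutions to anisotropic parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For anisotropic slow diffusion, D\"uzg\"un, Mosconi and Vespri bounded the speed of the support of a suitable branch of a local solution. They left open whether a non-negative solution obeys the bound as a whole. We prove that it does, in their full range of exponents, when the ellipticity constant is below a threshold $\Lambda_0>1$. Neither restriction can be removed. The threshold is infinite only when all the exponents coincide, and for $\max p_i\ge \bar p\,(1+1/N)$ even the model equation has a non-trivial non-negative solution with zero initial datum.
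\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the support of local weak solutions of
\begin{equation}\label{CP}
\begin{cases}
u_t-\dv A(x,t,u,Du)=0&\text{in $S_T=\R^N\times\,]0,T[$},\\
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
with no condition at spatial infinity. Here $A:S_T\times\R\times\R^N\to\R^N$ is a Borel field such that
\begin{equation}\label{struct}
A_i(x,t,s,z)\,z_i\ge\Lambda^{-1}|z_i|^{p_i},\qquad |A_i(x,t,s,z)|\le\Lambda|z_i|^{p_i-1},\qquad i=1,\dots,N,
\end{equation}
for some $\Lambda\ge1$. Throughout, $\p=(p_1,\dots,p_N)$ satisfies $2<p_1\le\dots\le p_N$, and $\bar p$ is the harmonic mean of the $p_i$'s. The case $\Lambda=1$ is the model equation
\begin{equation}\label{model}
u_t=\sum_{i=1}^N D_i\big(|D_iu|^{p_i-2}D_iu\big).
\end{equation}
We begin with the relevant background.

\vskip4pt
{\em -- Regularity}\\
Solutions are locally bounded when $p_N<\bar p\,(1+2/N)$, see \cite{YL,DMV}. Lower bounds are harder to obtain. For \eqref{model} with $\bar p<N$ and $p_N<\bar p\,(1+1/N)$, Ciani, Mosconi and Vespri \cite{CMV} constructed Barenblatt solutions and deduced an expansion of positivity and an intrinsic Harnack inequality. For measurable coefficients, Ciani, Henriques, Savchenko and Skrypnik \cite{CHSS} proved an expansion of positivity when $p_N-p_1$ is small in terms of the data, which include $\Lambda$.

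\vskip4pt
{\em -- Existence/Uniqueness}\\
Sign-changing solutions with $u_0=0$ exist already for the $p$-Laplacian, see \cite[Appendix A]{DMV}. When all the $p_i$'s are equal, non-negativity rules them out. This goes back to Widder \cite{W} for the heat equation, and is contained in \cite{DBH,DGV} for $p>2$. For unequal exponents the Cauchy problem has been studied under a growth condition at infinity \cite{DT07}.

\vskip4pt
{\em -- Description of the result and related problems}\\
Set $\lambda=N(\bar p-2)+\bar p$ and
\begin{equation}\label{Rj}
R_j(t)=C\,t^{\frac{N(\bar p-p_j)+\bar p}{\lambda\,p_j}}\,\|u_0\|_1^{\frac{\bar p}{p_j}\frac{p_j-2}{\lambda}},\qquad C=C(\p,\Lambda).
\end{equation}
Suppose that $\bar p<N$, $p_N<\bar p\,(1+1/N)$, and that $0\ne u_0\in L^2(\R^N)$ is supported in $[-R_0,R_0]^N$. The main theorem of \cite{DMV} then gives a non-zero {\em branch} $\tilde u$ of $u$ supported in $\{|x_j|\le 2R_0+R_j(t)\}$ for every $j$. A branch is a solution which agrees with $u$ on its own support. These rates appear in \cite{DT06} for the prototype equation. They were extended to globally integrable solutions of doubly nonlinear equations in \cite{CVV}; see \cite{FVV2,FVV3} for the anisotropic porous medium equation.

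The theorem of \cite{DMV} gives no information on $u-\tilde u$. Comment (4) following it raises the problem of whether the selection of a branch is needed when $u\ge0$. The next two theorems answer this question.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{range}
2<p_1\le\dots\le p_N<\bar p\,\Big(1+\frac1N\Big).
\end{equation}
There is $\Lambda_0(\p)\in\,]1,+\infty]$ with the following property. Let $A$ satisfy \eqref{struct} and one of the conditions
\begin{itemize}
\item[(a)] $\Lambda<\Lambda_0(\p)$;
\item[(b)] $\Lambda$ is arbitrary, and each $A_i=A_i(t,z_i)$ is odd, continuous and non-decreasing in $z_i$.
\end{itemize}
Let $u_0\in L^2(\R^N)$ have compact support. Then every local weak solution $u$ of \eqref{CP} which is bounded from below satisfies
\begin{equation}\label{supp}
\supp u(\cdot,t)\subseteq\supp u_0+\prod_{j=1}^N[-R_j(t),R_j(t)],\qquad 0<t<T.
\end{equation}
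In particular $u\equiv0$ if $u_0=0$. Moreover, for every $p>2$ we have $\Lambda_0(p,\dots,p)=+\infty$, and $\Lambda_0(\p)\to+\infty$ as $\p\to(p,\dots,p)$.
\end{theorem}

\begin{theorem}\label{counter}
In each of the following cases, \eqref{CP} with $u_0=0$ has a non-negative, locally bounded solution $u\not\equiv0$ in $S_\infty$:
\begin{itemize}
\item[(i)] $p_N\ge\bar p\,(1+1/N)$ and the equation is \eqref{model};
\item[(ii)] $p_1<p_N$ and $A_i=a_i(x,t)|z_i|^{p_i-2}z_i$, for suitable measurable $a_i$ bounded above and below by positive constants.
\end{itemize}
The solution vanishes on $\{x_j<-\log t\}$ for some $j$, and its support is unbounded at some finite time.
\end{theorem}

Several remarks are in order.

\begin{enumerate}
\item {\em Optimality.}\\
For non-negative solutions there are exactly three regimes. If the $p_i$'s coincide, \eqref{supp} holds for every $\Lambda$, as was known. If they differ and \eqref{range} holds, it is true for $\Lambda$ close to $1$ and false in general for large $\Lambda$. If $p_N\ge\bar p\,(1+1/N)$, it is false already for $\Lambda=1$. The failure is not tied to the choice $u_0=0$, see Remark \ref{nonzero}. In case (ii) the field can also be taken of the form $A(x,u,Du)$, see Remark \ref{auton}.

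\item {\em Assumptions.}\\
We do not need $\bar p<N$. In case (a) the field is neither continuous nor monotone. For \eqref{model}, two solutions with bounded support and the same datum coincide, by monotonicity. Hence non-negative solutions of \eqref{model} with compactly supported data are unique if and only if \eqref{range} holds. For arbitrary $\Lambda$ and solutions of any sign, Proposition \ref{crit} gives a growth condition which implies \eqref{supp}.

\item {\em Tools for the proof.}\\
We expand positivity from distant points back to the origin. This bounds a non-negative solution with a singularity $t^{-\theta}$ at the initial time, and the key fact is that $\theta<1/(p_N-2)$. We borrow from \cite{CMV} the scheme of combining a Krylov--Safonov selection of points with a comparison from below. Aleksandrov's reflection was used for anisotropic diffusion in \cite{FVV1,FVV2}. For nearly equal exponents, the expansion step is a variant of the result in \cite{CHSS}, which we reprove by compactness.

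Example (i) is a limit of self-similar solutions whose fronts start farther and farther away. Example (ii) is an explicit function, corrected by convex integration in the manner of \cite{MS,AFS,KY}.

\item {\em Further investigation.}\\
We do not determine the value of $\Lambda_0(\p)$ when it is finite. We do not know whether \eqref{supp} can fail, under \eqref{range}, for non-negative solutions and coefficients $a_i(x)$ depending on $x$ only. Exponents $p_i\le2$ are not considered.
\end{enumerate}

\vskip4pt
{\em -- Outline of the paper}\\
Section \ref{s2} fixes the notation and contains a De Giorgi lemma and a compactness lemma. Section \ref{s3} treats solutions of controlled growth and monotone equations. The growth of non-negative solutions is estimated in Section \ref{s4}, and Theorem \ref{main} follows in Section \ref{s5}. The two appendices prove Theorem \ref{counter}.

\section{Preliminaries}\label{s2}

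A {\em solution} in $\Omega\times I$ is a function $u\in C(I;L^2_{\rm loc}(\Omega))$ with $D_iu\in L^{p_i}_{\rm loc}(\Omega\times I)$ which satisfies the equation in the sense of distributions. It is a local weak solution of \eqref{CP} if this holds with $\Omega=\R^N$, $I=[0,T[$ and $u(\cdot,0)=u_0$. Test functions depending on $u$ are justified by Steklov averaging. At a Lebesgue point $P$, we write $u(P)$ for the Lebesgue value.

Define
\[
\kappa=\sum_{i=1}^N\Big(\frac{p_N}{p_i}-1\Big),\qquad \theta_*=\frac1{p_N-2},\qquad \lambda_\sigma=N(\bar p-2)+\sigma\bar p .
\]
For $\sigma>0$ we have
\begin{equation}\label{equiv}
\kappa<\sigma\quad\Leftrightarrow\quad p_N<\bar p\,\Big(1+\frac\sigma N\Big)\quad\Leftrightarrow\quad \frac N{\lambda_\sigma}<\theta_*,
\end{equation}
so that \eqref{range} reads $\kappa<1$. The boxes attached to a height $h>0$ and a time $\tau>0$ are
\[
K(h,\tau)=\prod_{i=1}^N\,]-\ell_i,\ell_i[\,,\qquad \ell_i=\ell_i(h,\tau)=(\tau h^{p_i-2})^{\frac1{p_i}},\qquad Q(h,\tau)=K(h,\tau)\times\,]-\tau,0[\,.
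\]
We also set
\[
\rho(x)=\max_i|x_i|^{\frac{p_i}{p_i-2}},\qquad\text{so that}\qquad K(h,1)=\{\rho<h\}.
\]
The class of equations obeying \eqref{struct} is invariant under translations, under $u\mapsto c\pm u$, and under
\begin{equation}\label{scale}
u\mapsto h^{-1}u(\ell_1x_1,\dots,\ell_Nx_N,\tau t).
\end{equation}
The same is true of \eqref{model} and of the class in Theorem \ref{main}(b).

If $u$ solves \eqref{CP} and $u_0=0$ in an open set $B$, then $u$, extended by zero for $t<0$, is a solution in $B\times\,]-\infty,T[$.

\begin{lemma}\label{bounded}
Let $\kappa<2$ and let $u$ solve \eqref{CP}. Then $u$ is locally bounded in $S_T$. If $u_0=0$ in an open set $B$, the above extension is locally bounded in $B\times\,]-\infty,T[$.
\end{lemma}

\begin{proof}
Regard $u$ as a solution in more variables, each new one having exponent $p_N$. This does not change $\kappa$, so we may assume $\bar p<N$. By \cite[Theorem 2.6]{DMV}, $u\in L^{\bar p(1+2/N)}_{\rm loc}(\R^N\times[0,T[)$. By \cite[Lemma 4.2]{DMV}, a solution with this local summability is locally bounded.
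\end{proof}

The next lemma is standard, compare \cite{CMV}. We include a proof because we need it for all exponents, with a uniform constant.

\begin{lemma}[De Giorgi lemma]\label{DG}
There is $\nu\in\,]0,1[$, locally uniform in $(\p,\Lambda)$, such that for every bounded solution in $Q=Q(h,\tau)$
\[
u\le4h\ \text{ in $Q$},\quad |\{u>h\}\cap Q|\le\nu|Q|\qquad\Rightarrow\qquad u\le2h\ \text{ in $Q(h,\tau/2)$}.
\]
\end{lemma}

\begin{proof}
By \eqref{scale} we may take $h=\tau=1$. Let
\[
k_n=2-2^{-n},\qquad Q_n=Q\big(1,(1+2^{-n})/2\big),\qquad Y_n=|\{u>k_n\}\cap Q_n|.
\]
Take a cut-off $\eta=\prod_i\eta_i^{p_i}(x_i,t)$ which equals $1$ on $Q_{n+1}$ and vanishes near the parabolic boundary of $Q_n$. Put $w=(u-k_n)_+\eta$. The energy inequality \cite[Lemma 3.1]{DMV} and the bound $|D_iw|^2\le1+|D_iw|^{p_i}$ give
\[
\sup_t\int w^2\,dx+\iint|Dw|^2\,dx\,dt\le Cb^nY_n .
\]
The embedding $\iint w^{2+4/N}\le C(\sup_t\int w^2)^{2/N}\iint|Dw|^2$ then yields $Y_{n+1}\le Cb^nY_n^{1+2/N}$. The constants $C,b$ are locally uniform in $(\p,\Lambda)$. Thus $Y_n\to0$ if $Y_0$ is small, by \cite[Ch.~I, Lemma 4.1]{DB}.
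\end{proof}

\begin{lemma}[Compactness]\label{comp}
Let $(\p^n,\Lambda_n)\to(\p,\Lambda)$. Let $v_n$ be locally uniformly bounded solutions in $S_\infty$ of equations with data $(\p^n,\Lambda_n)$. Then a subsequence converges in $L^2_{\rm loc}(S_\infty)$ to some $v\in C(]0,\infty[\,;L^2_{\rm loc})$ such that $v_t=\dv B$, where $D_iv\in L^{p_i}_{\rm loc}$, $B_i\in L^{p_i'}_{\rm loc}$ and
\begin{equation}\label{young}
\sum_{i=1}^N\Big(\frac{|D_iv|^{p_i}}{p_i}+\frac{|B_i|^{p_i'}}{p_i'}\Big)\le\Lambda\,B\cdot Dv\qquad\text{a.e.}
\end{equation}
If $\Lambda=1$, then $v$ solves \eqref{model}.
\end{lemma}

\begin{proof}
Let $B^n$ be the flux of $v_n$. By \eqref{struct}, the pair $(v_n,B^n)$ satisfies \eqref{young} with data $(\p^n,\Lambda_n)$. By the energy inequality, both sides are bounded in $L^1_{\rm loc}$. The Aubin--Lions lemma gives a subsequence such that $v_n\to v$ in $L^m_{\rm loc}$ for all finite $m$, and $Dv_n\rightharpoonup Dv$, $B^n\rightharpoonup B$ in $L^s_{\rm loc}$ for some $s>1$.

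Fix $0\le\varphi\in C_c^\infty(S_\infty)$. The integral against $\varphi$ of the left-hand side of \eqref{young} is lower semicontinuous along the sequence, because
\[
\iint\varphi\,\frac{|f|^p}{p}=\sup_{g\in L^\infty}\iint\varphi\Big(fg-\frac{|g|^{p'}}{p'}\Big).
\]
This gives the summability of $Dv$ and $B$. It follows as usual that $v$ is continuous in time and that
\[
\iint\varphi\,B\cdot Dv=\iint\Big(\frac{v^2}2\varphi_t-v\,B\cdot D\varphi\Big).
\]
The same identity holds for $(v_n,B^n)$, and its right-hand side passes to the limit. Hence $\iint\varphi\,B^n\cdot Dv_n\to\iint\varphi\,B\cdot Dv$, which proves \eqref{young}. If $\Lambda=1$, equality holds in Young's inequality, so $B_i=|D_iv|^{p_i-2}D_iv$.
\end{proof}

\section{Basic properties of solutions}\label{s3}

We say that $u$ {\em fills} $(x_0,s,h,\tau)$ if
\[
\big|\{u(\cdot,s)>h\}\cap(x_0+K(h,\tau))\big|\ge\nu\,|K(h,\tau)|,
\]
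with $\nu$ as in Lemma \ref{DG}.

\begin{lemma}[Selection]\label{select}
For $0<\theta<\theta_*$ there is $C_1=C_1(\p,\theta)\ge1$ with the following property. Let $u$ be a bounded solution near the closure of $P+Q(h,C_1\tau)$, where $P=(x,t)$ is a Lebesgue point and $u(P)>2h$. Then $u$ fills some $(x_0,s,h',\tau')$ with
\[
\tau'\le\tau,\qquad h'\tau'^{\,\theta}=h\tau^\theta,\qquad (x_0+K(h',\tau'))\times\{s\}\subseteq P+Q(h,C_1\tau).
\]
In particular, if $\sigma>\kappa$ and $\theta=N/\lambda_\sigma$, then
\begin{equation}\label{Lsigma}
\sup_{t-C_1\tau<s<t}\ \int_{x+K(h,C_1\tau)}|u(\cdot,s)|^\sigma\ \ge\ \nu\,h^{\lambda_\sigma/\bar p}\,\tau^{N/\bar p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h_k=2^kh$ and $\tau_k=2^{-k/\theta}\tau$. Since $\theta<\theta_*$, all the sides of $Q(h_k,\tau_k)$ decrease geometrically. So these cylinders have their Minkowski sum inside $Q(h,C_1\tau)$, for a suitable $C_1$.

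Start from $P_0=P$, and suppose that $P_k$ is a Lebesgue point with $u(P_k)>2h_k$. If $u\le4h_k$ a.e.\ in $Q_k=P_k+Q(h_k,\tau_k)$, we stop. Otherwise we pick a Lebesgue point $P_{k+1}\in Q_k$ with $u(P_{k+1})>2h_{k+1}$. As $u$ is bounded, we stop at some $k$. Lemma \ref{DG} then forces $|\{u>h_k\}\cap Q_k|>\nu|Q_k|$, and a time slice of $Q_k$ proves the first claim. The second follows from $h^\sigma|K(h,\tau)|=2^N(h\tau^{N/\lambda_\sigma})^{\lambda_\sigma/\bar p}$.
\end{proof}

\begin{lemma}[Finite speed]\label{FS}
For $0<\theta<\theta_*$ there is $C_2$, locally uniform in $(\p,\Lambda,\theta)$, with the following property. Let $H>0$, $0<t_0<T$ and $B=x_0+K(Ht_0^{-\theta},C_2t_0)$. Let $u$ be a locally bounded solution in $B\times\,]-\infty,T[$ such that
\[
u=0\ \text{ for $t<0$},\qquad |u|\le Ht^{-\theta}\ \text{ in $B\times\,]0,t_0[$}.
\]
If $P_0=(x_0,t_0)$ is a Lebesgue point, then $u(P_0)=0$.
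\end{lemma}

\begin{proof}
Suppose, up to a change of sign, that $u(P_0)>2h>0$. Put
\[
h_k=2^kh,\qquad \bar h=Ht_0^{-\theta},\qquad \bar t_k=t_0\min\{1,(\bar h/h_k)^{1/\theta}\}.
\]
Summing two geometric series, one for $h_k\le\bar h$ and one for $h_k>\bar h$, we get
\begin{equation}\label{sum}
\sum_{k\ge0}\ell_i(h_k,\bar t_k/\nu)\le\tfrac12\,\ell_i(\bar h,C_2t_0)
\end{equation}
with $C_2$ independent of $h$.

We construct Lebesgue points $P_k=(x_k,t_k)$ such that
\[
0<t_k\le t_0,\qquad u(P_k)>2h_k,\qquad P_{k+1}\in Q_k:=P_k+Q(h_k,t_k/\nu).
\]
Suppose $P_0,\dots,P_k\in B\times\,]0,t_0]$ are given. The bound on $u$ implies $t_j\le\bar t_j$ for $j\le k$. By \eqref{sum}, the base of $Q_k$ lies in the box concentric with $B$ of half its size. Only a fraction $\nu$ of $Q_k$ lies in $\{t>0\}$, so Lemma \ref{DG} shows that $u\le4h_k$ cannot hold a.e.\ in $Q_k$. This provides $P_{k+1}$.

The points $P_k$ stay in a compact subset of $B\times\,]-\infty,T[$, which contradicts local boundedness.
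\end{proof}

Since $u$ is continuous in time with values in $L^2_{\rm loc}$, the bounds on supports obtained from this lemma hold for every $t$.

\begin{proposition}\label{crit}
Let $\kappa<1$, and let $u$ solve \eqref{CP} with a compactly supported $u_0\in L^2(\R^N)$. Suppose that for each $T'<T$ there are $H>0$ and $0<\theta<\theta_*$ such that
\begin{equation}\label{growth}
|u(x,t)|\le H\,t^{-\theta}\,(1+\rho(x))\qquad\text{a.e. in $S_{T'}$}.
\end{equation}
Then \eqref{supp} holds, and
\begin{equation}\label{ultra}
\|u(\cdot,t)\|_\infty\le C(\p,\Lambda)\,t^{-N/\lambda}\,\|u_0\|_1^{\bar p/\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $T'<T$ and let $R=\rho(x_0)$ be large. On $x_0+\frac12K(R,1)$ we have $cR\le\rho\le CR$. Hence $u_0=0$ and $|u|\le CHR\,t^{-\theta}$ there. Moreover
\[
\ell_i(CHR\,t^{-\theta},C_2t)\le C'\,t^{\frac{1-\theta(p_i-2)}{p_i}}\,\ell_i(R,1)\le\tfrac12\,\ell_i(R,1)\qquad\text{for $t\le t_1$},
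\]
where $t_1>0$ depends only on $\p,\Lambda,\theta,H$. By Lemmas \ref{bounded} and \ref{FS}, $u$ has bounded support up to time $\min\{t_1,T'\}$. Forward time translates of $u$ obey \eqref{growth} with the same constants. So, after finitely many steps, $u$ has bounded support in $S_{T'}$.

We may now test with $u/\sqrt{u^2+\eps}$ and let $\eps\to0$, obtaining $\|u(\cdot,t)\|_1\le\|u_0\|_1$. Estimate \eqref{Lsigma} for $\pm u$, with $\sigma=1$ and $\tau=t/(2C_1)$, gives \eqref{ultra}. Finally, apply Lemma \ref{FS} with $\theta=N/\lambda$ and $H=C\|u_0\|_1^{\bar p/\lambda}$. The half-sides $\ell_j(Ht^{-\theta},C_2t)$ have the form \eqref{Rj}, which proves \eqref{supp}.
\end{proof}

The endpoint $\theta=\theta_*$ cannot be allowed when $p_1<p_N$, since the solution in Appendix \ref{appB} satisfies \eqref{growth} with that exponent.

\begin{lemma}[Monotone equations]\label{mono}
Let $A_i=A_i(x,t,z_i)$ satisfy \eqref{struct} in $S_\infty$ and be continuous and non-decreasing in $z_i$. Let $\phi\ge0$ be bounded with compact support. Then there is a solution $v=\Sol\phi$ with datum $\phi$ such that
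\[
0\le v\le\|\phi\|_\infty,\qquad \supp v(\cdot,t)\subseteq\supp\phi+\overline{K(\|\phi\|_\infty,Ct)},\qquad \int v(\cdot,t)=\int\phi,
\]
with $C$ locally uniform in $(\p,\Lambda)$. Moreover:
\begin{enumerate}
\item $v\le u$ for every non-negative solution $u$ of the same equation with datum $u_0\ge\phi$.
\item Let $A$ be as in Theorem \ref{main}(b). Let $\Pi$ be a half-space bounded by $\{x_i=c\}$, and let $x^*$ be the reflection of $x$ in this hyperplane. If $\phi(x)\le\phi(x^*)$ in $\Pi$, then $v(x,t)\le v(x^*,t)$ for a.e.\ $x\in\Pi$ and all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a finite time interval, solve the problem in a large cube with zero lateral data by the monotonicity method \cite[Ch.~2]{L}. The solution lies between $0$ and $\|\phi\|_\infty$. Apply Lemma \ref{FS} with $H=\|\phi\|_\infty t_0^\theta$. It shows that the solution vanishes outside the stated set, except possibly within a fixed distance from the boundary of the cube. Setting it equal to zero outside the stated set gives a solution in the whole space, which conserves mass.

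For (1), test the difference of the equations with $(v-u)_+$, whose support is bounded. In particular, the solutions built on different time intervals agree. For (2), the reflected function $v^*$ solves the same equation, and we test with $(v-v^*)_+\chi_\Pi$.
\end{proof}

\section{$L^\infty$-estimates for non-negative solutions}\label{s4}

Our aim is to prove \eqref{growth} from non-negativity alone. The following property will suffice.

\begin{definition}
Let $m\ge1$. A solution $u\ge0$ in $S_T$ has property $(E_m)$ if the following holds. Whenever $u$ fills $(x_0,s,h,\tau)$ and $0<s<s+m\tau<T$, there are $\mu\in[1/m,1]$ and $s'\in[s,s+m\tau]$ such that
\[
u(\cdot,s')>\mu h\qquad\text{a.e. in }x_0+K(\mu h,\,2\mu^{2-p_N}\tau).
\]
\end{definition}

\begin{lemma}\label{reflect}
Let $\kappa<1$, $L\ge1$, and let $A$ be as in Theorem \ref{main}(b). There are $\mu\in\,]0,1[$ and $t_*>0$, depending only on $\p,\Lambda,L,\nu$, with the following property. If $0\le\phi\le1$, $\supp\phi\subseteq[-L,L]^N$ and $\int\phi\ge\nu$, then $v=\Sol\phi$ satisfies
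\begin{equation}\label{pos}
v\ge4\mu\quad\text{a.e. in a neighbourhood of }\ \overline{K(\mu,2\mu^{2-p_N})}\times\{t_*\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=N/\lambda<\theta_*$ and $\alpha_i=(1-\alpha(p_i-2))/p_i>0$, so that $\sum_i\alpha_i=\alpha$. By Proposition \ref{crit}, for $t\ge1$,
\[
v(\cdot,t)\le Ct^{-\alpha},\qquad \supp v(\cdot,t)\subseteq\{|x_i|\le Ct^{\alpha_i}\text{ for all }i\}.
\]
Hence the set $\{v(\cdot,t)\le ct^{-\alpha}\}$ and the $N$ slabs $\{|x_i|\le2ct^{\alpha_i}\}$ together carry mass at most $C'c$. Fix $c>0$ with $C'c<\nu$. By conservation of mass, there is a set of positive measure of points $\xi$ such that
\[
v(\xi,t)>ct^{-\alpha},\qquad |\xi_i|>2ct^{\alpha_i}\quad\text{for all $i$}.
\]
Let $d\in\R^N$ have $|d_i|>L$ for all $i$. Applying Lemma \ref{mono}(2) once in each variable gives $v(x,t)\ge v(2d-x,t)$ for a.e.\ $x$ with $x_i/d_i<1$ for all $i$. By Fubini's theorem, $v(x,t)\ge v(\xi,t)$ for a.e.\ pair $(x,\xi)$ with $|\xi_i|>|x_i|+2L$ for all $i$. Therefore, for large $t$,
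\[
v(\cdot,t)\ge ct^{-\alpha}\qquad\text{a.e. in }\{|x_i|<ct^{\alpha_i}\text{ for all }i\}.
\]
Take $\mu=c\,t_*^{-\alpha}/5$. Then $\ell_i(\mu,2\mu^{2-p_N})\le Ct_*^{\alpha(p_N-p_i)/p_i}$, and this exponent is less than $\alpha_i$ because $\alpha<\theta_*$. So \eqref{pos} holds for large $t_*$.
\end{proof}

\begin{proposition}[Expansion of positivity]\label{expand}\
\begin{enumerate}
\item Let $\kappa<1$ and let $A$ be as in Theorem \ref{main}(b). Then there is $m$ such that every non-negative solution has property $(E_m)$.
\item Let $(\p,\Lambda)$ satisfy either $\kappa<1$ and $\Lambda=1$, or $\kappa=0$. Then there is $m$ such that $(E_m)$ holds for every non-negative solution of every equation whose data are close enough to $(\p,\Lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By translation and scaling we may assume that $u$ fills $(0,0,1,1)$ and is defined for $t\in[0,m]$. Let $\phi$ be the characteristic function of $\{u(\cdot,0)>1\}\cap K(1,1)$. In case (1) we have $u\ge\Sol\phi$, and Lemma \ref{reflect} concludes the proof.

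For (2), fix $\nu$ valid in a neighbourhood of $(\p,\Lambda)$. If the claim is false, there are data $(\p^n,\Lambda_n)\to(\p,\Lambda)$ and normalized solutions $u_n$ for which $(E_n)$ fails at $(0,0,1,1)$. By \eqref{struct}, $u_n$ also solves the monotone equation with field
\[
a_i^n(x,t)\,|z_i|^{p_i^n-2}z_i,\qquad a_i^n=\frac{A_i^n(x,t,u_n,Du_n)}{|D_iu_n|^{p_i^n-2}D_iu_n}\in[\Lambda_n^{-1},\Lambda_n].
\]
Here we put $a_i^n=1$ where $D_iu_n=0$ or $t>n$. Let $v_n=\Sol\phi_n$ for this equation, so that $v_n\le u_n$ for $t\le n$. Let $v$ be a limit given by Lemma \ref{comp}. By the uniform bounds in Lemma \ref{mono}, $0\le v\le1$, and $v(\cdot,1)$ has compact support and mass at least $\nu$.

We claim that $v$ satisfies \eqref{pos} for some $\mu\in\,]0,1[$ and $t_*>0$. If $\Lambda=1$, then $v$ solves \eqref{model} and $v(\cdot,1+\cdot)\ge\Sol[v(\cdot,1)]$, so Lemma \ref{reflect} applies. If $\kappa=0$, all the exponents equal some $p>2$, and \eqref{young} gives
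\[
B\cdot Dv\ge C^{-1}|Dv|^p,\qquad |B|\le C|Dv|^{p-1}.
\]
Under these conditions the isotropic expansion of positivity \cite[Ch.~4, Proposition 4.1]{DGV} holds. It implies that, if a solution $v\ge0$ in $S_\infty$ is positive at some time on a subset of positive measure of a cube, then $v$ has a positive lower bound on the doubled cube during a later time interval. Since $K(\mu,2\mu^{2-p})$ does not depend on $\mu$ in this case, the claim follows by choosing a large cube.

The part of the neighbourhood in \eqref{pos} where $v_n<3\mu$ has measure tending to zero. Apply Lemma \ref{DG} to $4\mu-v_n$, with $h=\mu$ and a small fixed $\tau$. For large $n$ we get $v_n\ge2\mu$ in a smaller neighbourhood independent of $n$. This neighbourhood eventually contains $K(\mu,2\mu^{2-p^n_N})\times\{t_*\}$, the box being formed with $\p^n$. Since $u_n\ge v_n$, we reach a contradiction as soon as also $n\ge\max\{t_*,1/\mu\}$.
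\end{proof}

\begin{theorem}\label{apriori}
Let $\kappa<1$, and let $u\ge0$ solve \eqref{CP} with $u_0\in L^2_{\rm loc}(\R^N)$. If $u$ has property $(E_m)$, then for every $T'<T$ it satisfies \eqref{growth} with some $H>0$ and $\theta=\theta(\p,m)<\theta_*$.
\end{theorem}

\begin{proof}
Choose $0<\theta<\theta_*$ with $m^{1-\theta/\theta_*}\le2^\theta$. Fix $T'<T''<T$ and $\tau_*=\min\{1,(T''-T')/(2m)\}$. Constants may now depend on $u,T',T''$. We first show that
\begin{equation}\label{fill}
\text{$u$ fills $(x_0,s,h,\tau)$},\quad 0<s\le T',\quad\tau\le\tau_*\qquad\Rightarrow\qquad h\tau^\theta\le C(1+\rho(x_0)).
\end{equation}
Starting from $(s_0,h_0,\tau_0)=(s,h,\tau)$, apply $(E_m)$ as long as $\tau_k\le\tau_*$. At each step
\[
h_{k+1}=\mu_kh_k,\qquad \tau_{k+1}=2\mu_k^{2-p_N}\tau_k\ge2\tau_k .
\]
The steps are admissible, because $s_k+m\tau_k\le s+m\sum_{j\le k}\tau_j\le T''$. By the choice of $\theta$, the product $h_k\tau_k^\theta$ does not decrease.

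At the first $k$ with $\tau_k>\tau_*$ we have $\tau_k\le2m^{p_N-2}\tau_*$, hence $h_k\ge c\,h\tau^\theta$. Also $u(\cdot,s_k)>h_k$ on $x_0+K(h_k,\tau_*)$. Either $h_k\le C(1+\rho(x_0))$, or this box contains $]0,1[^N$. In the latter case
\[
h_k\le\sup_{0\le t\le T''}\|u(\cdot,t)\|_{L^2(]0,1[^N)}<+\infty .
\]
This proves \eqref{fill}.

Now let $(x,t)\in S_{T'}$ be a Lebesgue point with $u(x,t)=3h>0$. Take $\tau=\eps t$, where $C_1\eps<1$ and $C_1\eps T'\le\tau_*$. By Lemmas \ref{bounded} and \ref{select} together with \eqref{fill}, there is $x_0\in x+K(h,C_1\tau)$ with $h\tau^\theta\le C(1+\rho(x_0))$. Since $\rho(x_0-x)\le(C_1\tau)^{\theta_*}h$, we get
\[
h\tau^\theta\le C(1+\rho(x))+Ch\tau^{\theta_*},
\]
with $C$ independent of $\eps$. As $\theta<\theta_*$, the last term can be absorbed if $\eps$ is small. This gives \eqref{growth}.
\end{proof}

\section{Proof of the main Theorem}\label{s5}

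\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda_0(\p)$ be the supremum of those $\Lambda$ for which the conclusion holds for all fields obeying \eqref{struct}. For $\Lambda<\Lambda_0(\p)$ the conclusion then holds, because the class of fields increases with $\Lambda$.

Suppose that $u\ge-M$ and that the non-negative solution $u+M$ has property $(E_m)$ for some $m$. By Theorem \ref{apriori}, $u+M$ satisfies \eqref{growth}, and so does $u$. Proposition \ref{crit} then gives \eqref{supp}, with $C=C(\p,\Lambda)$.

By Proposition \ref{expand}(1), this settles case (b). Proposition \ref{expand}(2) at $(\p,1)$ shows that $\Lambda_0(\p)>1$. Applied at $((p,\dots,p),\Lambda)$, it shows that $\Lambda_0\ge\Lambda$ in a neighbourhood of $(p,\dots,p)$. Since $\Lambda$ is arbitrary, the last assertion follows.
\end{proof}

\begin{remark}\label{nonzero}
Let $u_0\ge0$ be bounded with compact support, and let $T<+\infty$ exceed the time mentioned in Theorem \ref{counter}. Translate either example, along with its equation, far in the positive $x_j$ direction. By Lemma \ref{mono}, its support in $S_T$ is then disjoint from that of $\Sol u_0$. The sum is a non-negative solution with datum $u_0$ whose support becomes unbounded. So a branch has to be selected for every such datum.
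\end{remark}

\appendix

\section{A non-negative example \`a la Tikhonov for the model equation}\label{appA}

We prove Theorem \ref{counter}(i), so $\kappa\ge1$. A solution in fewer variables is also a solution in $\R^N$. We may therefore assume that every proper subfamily of the exponents has $\kappa<1$. Then $N\ge2$, and we write
\[
n=N-1,\qquad q=p_N,\qquad x=(x',y)\in\R^n\times\R .
\]
We have $p_n<q$, since otherwise deleting $p_n$ would not change $\kappa$. Deleting $p_1$ shows that $\kappa<q/p_1<q-1$. Deleting $q$ shows that Proposition \ref{crit} applies in the variables $x'$.

\vskip4pt
{\em Step 1. Self-similar solutions.}
Let $0<a<\theta_*$ and $b_i=(1-a(p_i-2))/p_i>0$. The quantity $\sum_{i\le n}b_i-a$ is strictly decreasing in $a$, and at $a=\theta_*$ it equals $\theta_*(\kappa-1)\ge0$. Hence $\sum_{i\le n}b_i>a$. Define
\[
g(x')=\Big(\max_{i\le n}|x_i|^{1/b_i}\Big)^{-a},\qquad U_0(x',y)=g(x')\,\chi_{\{y>0\}} .
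\]
Since $|\{g>k\}|=2^nk^{-\sum_{i\le n}b_i/a}$, the function $(g-1)_+$ is integrable. It also has compact support.

The solutions $U_k=\Sol[\min\{U_0,k\}\chi_{[-k,k]^N}]$, $k\ge1$, increase with $k$. Let $\Sol'$ be the solution operator in the variables $x'$. Comparison and \eqref{ultra} give
\[
U_k\le1+\Sol'[(\min\{g,k\}-1)_+]\le1+Ct^{-\alpha'},
\]
with $C,\alpha'$ independent of $k$. By Lemma \ref{comp}, $U=\lim_kU_k$ solves \eqref{model} in $S_\infty$. By Lemma \ref{mono}(2), $U$ is even in $x_i$ and non-increasing in $|x_i|$ for $i\le n$.

The function $U$ is the supremum of $\Sol\phi$ over all bounded, compactly supported $\phi$ with $0\le\phi\le U_0$. This family is stable under translations in the positive $y$ direction, so $U$ is non-decreasing in $y$. It is also invariant under $\phi\mapsto s^a\phi(s^{b_1}x_1,\dots,s^{b_N}x_N)$ for $s>0$. Hence
\[
U(x,t)=t^{-a}F(t^{-b_1}x_1,\dots,t^{-b_N}x_N),\qquad 0\ne F=U(\cdot,1)\in L^\infty(\R^N).
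\]

\vskip4pt
{\em Step 2. The front.}
Let $-z_0$ be the infimum of $y$ on $\supp F$. Since $U_k\le\|F\|_\infty t^{-a}$ and $a<\theta_*$, Lemma \ref{FS} applied to $U_k$ gives $z_0<+\infty$.

We claim that $z_0>0$. Otherwise $U$ vanishes for $y<0$, and so does $v=\Sol\chi_{]-1,1[^n\times]0,\eps[}\le U$. By symmetry, $v$ is then supported in $\{0\le y\le\eps\}$. Its support in $S_1$ thus has measure at most $C\eps$. Testing with $v$ gives $\iint|v_y|^q\le C\eps$. By conservation of mass and the inequalities of H\"older and Poincar\'e,
\[
2^n\eps=\iint_{S_1}v\le(C\eps)^{1-\frac1q}\,\eps\,\Big(\iint_{S_1}|v_y|^q\Big)^{\frac1q}\le C\eps^2,
\]
which is false for small $\eps$.

The scaling \eqref{scale} with $\tau=1$ preserves self-similarity and monotonicity. We use it to make $z_0=1/b_N$, and we set $u_a(x',y,t)=U(x',y-z_0,t)$. The infimum of $y$ on $\supp u_a(\cdot,t)$ is now exactly
\begin{equation}\label{front}
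\zeta_a(t)=\frac{1-t^{b_N}}{b_N}\le-\log t,
\end{equation}
and
\begin{equation}\label{selfs}
u_a(x',y,t)=t^{-a}\,u_a\big(t^{-b_1}x_1,\dots,t^{-b_n}x_n,\,t^{-b_N}(y-\zeta_a(t)),\,1\big).
\end{equation}
As $a\uparrow\theta_*$ we have $b_N\to0$, so $\zeta_a(t)\to-\log t$ locally uniformly.

\vskip4pt
{\em Step 3. Bounds independent of $a$.}
Fix $\sigma$ with $\max\{\kappa,q-2\}<\sigma<q-1$, and put $\delta=q-1-\sigma\in\,]0,1[$ and $w=1+u_a$. Since $b_N<1$, we have $w=1$ for $y<-1$, $1<t<2$.

Let $R>0$, let $\eta\in C_c^\infty(\R^n\times\,]1,2[\,;[0,1])$, and let $m$ be large. Test the equation with $w^{-\delta}\eta^m\psi(y)$, where $\psi$ is Lipschitz with compact support and $\psi=(R-y)_+$ for $y\ge-1$. With all integrals taken over $\{-1<y<R\}$, and using $w_y\ge0$, we find
\[
\begin{split}
\iint w^{-\delta}w_y^{q-1}\eta^m&+\delta\sum_{i=1}^N\iint w^{-1-\delta}|D_iw|^{p_i}\eta^m\psi\\
&\le C\sum_{i=1}^n\iint w^{-\delta}|D_iw|^{p_i-1}\eta^{m-1}\psi+C\iint w^{1-\delta}\eta^{m-1}\psi .
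\end{split}
\]
Young's inequality absorbs the derivatives on the right. Since $w\ge1$ and $p_n-1-\delta<\sigma$, for large $m$ and any $\eps>0$ we obtain
\[
\iint\big|\partial_yw^{\frac\sigma{q-1}}\big|^{q-1}\eta^m\le C\iint w^{p_n-1-\delta}\eta^{m-p_n}\le\eps\iint w^\sigma\eta^m+C_\eps .
\]
On the other hand $w=1$ at $y=-1$, so Poincar\'e's inequality in $y$ gives
\[
\iint w^\sigma\eta^m\le C+C\iint\big|\partial_yw^{\frac\sigma{q-1}}\big|^{q-1}\eta^m .
\]
Hence $\iint w^\sigma\eta^m\le C(R,\eta)$, uniformly in $a$.

For $t$ in a compact subset of $]0,\infty[$, the changes of variables in \eqref{selfs} and their inverses have coefficients bounded uniformly in $a$. So the last estimate bounds $u_a$ in $L^\infty_{\rm loc}(]0,\infty[\,;L^\sigma_{\rm loc}(\R^N))$.

Apply \eqref{Lsigma} at a Lebesgue point $P$ in a given compact subset of $S_\infty$, with $\tau=c\min\{1,h^{2-q}\}$. For small $c$ the cylinders involved lie in a fixed compact set $B\times I\subset S_\infty$. Thus
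\begin{equation}\label{supa}
u_a(P)>2h\qquad\Rightarrow\qquad \min\{h^{\lambda_\sigma/\bar p},h^{\sigma-\kappa}\}\le C\sup_{t\in I}\int_Bu_a^\sigma(\cdot,t).
\end{equation}
As $\sigma>\kappa$, the functions $u_a$ are locally uniformly bounded in $S_\infty$.

\vskip4pt
{\em Step 4. The limit.}
By Lemma \ref{comp}, along a sequence $a\uparrow\theta_*$ the functions $u_a$ converge to a locally bounded solution $u\ge0$ of \eqref{model}. It vanishes for $y<-\log t$. In particular it vanishes on any bounded set for small times, so it solves \eqref{CP} with $u_0=0$.

Suppose that $u\equiv0$. Then $u_a\to0$ in $L^\sigma_{\rm loc}(S_\infty)$. By \eqref{selfs} and \eqref{supa}, the convergence is locally uniform. Now $u_a$ is non-increasing in $|x_i|$ for $i\le n$, and it vanishes for $y<-1$, $t<2$. Therefore $u_a\to0$ uniformly on $\{y<0,\ 1<t<2\}$. Since $u_a(\cdot,1)=0$ for $y<0$, Lemma \ref{FS} with initial time $1$ shows that $u_a=0$ on $\{y<-1/4,\ 1<t<2\}$ for $a$ close to $\theta_*$. This contradicts \eqref{front} at $t=3/2$.

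Thus $u\not\equiv0$. Being non-decreasing in $y$, it has unbounded support whenever $u(\cdot,t)\ne0$. \qed

\section{A non-negative example with measurable coefficients}\label{appB}

We prove Theorem \ref{counter}(ii). It suffices to work in the two variables $(x,y)=(x_1,x_N)$, with exponents $p=p_1<q=p_N$.

\vskip4pt
{\em Step 1. The scales.}
In the region $z:=y+\log t>0$ define
\[
\tau=\frac{tz}{1+z},\qquad h=\Big(\frac{z^q}\tau\Big)^{\frac1{q-2}},\qquad r=(\tau h^{p-2})^{\frac1p}=\tau^bz^c,
\]
where $b=\frac{q-p}{p(q-2)}>0$ and $c=\frac{q(p-2)}{p(q-2)}>0$. Then
\begin{equation}\label{sizes}
\Big(\frac hr\Big)^p=\Big(\frac hz\Big)^q=\Big(\frac{z(1+z)}t\Big)^{\frac q{q-2}},\qquad \frac{hr}\tau=\Big(\frac hr\Big)^{p-1},\qquad\frac{hz}\tau=\Big(\frac hz\Big)^{q-1}.
\end{equation}
These quantities, as well as $h$ and $r$, tend to zero as $z\downarrow0$, locally uniformly in $t>0$.

With $\omega=1/(1+z)$ we have $z\tau_y/\tau=\tau z_t/z=\omega$ and $\tau_t=1-\omega+\omega^2$. So the functions
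\[
\gamma=\frac{zh_y}h,\qquad \sigma=\frac{zr_y}r,\qquad \beta=\frac{\tau r_t}r,\qquad \mu=\frac{\tau(hr)_t}{hr},\qquad n=z\,\partial_y\log\frac{hrz}\tau
\]
are bounded, and
\[
\gamma\ge1,\qquad\sigma\ge c,\qquad n=\gamma+\sigma+1-\omega\ge\gamma,\qquad\beta\ge\beta_0:=3b/4>0 .
\]
The last inequality is the essential use of $p<q$. Since $|(hr)_t|\le C\,\partial_y(hrz/\tau)$, we can write
\[
J(y,t):=\int_{-\log t}^y(hr)_t\,dy'=j(y,t)\,\frac{hrz}\tau
\]
with $j$ bounded.

To a function $v$ and a planar field $E$ we associate the normalized state
\[
X[v,E]=\Big(\frac rh\,v_x,\ \frac zh\,v_y,\ \frac\tau{hr}\,E_1,\ \frac\tau{hz}\,E_2\Big),\qquad \Sigma(X)=X_1X_3+X_2X_4=\frac\tau{h^2}\,E\cdot Dv .
\]
By \eqref{sizes}, $E$ has the form $(a_1|v_x|^{p-2}v_x,\,a_2|v_y|^{q-2}v_y)$ with $a_i\in[\Lambda^{-1},\Lambda]$ wherever
\begin{equation}\label{diag}
X_1X_2\ne0,\qquad\frac{X_1X_3}{|X_1|^p}\in[\Lambda^{-1},\Lambda],\qquad\frac{X_2X_4}{|X_2|^q}\in[\Lambda^{-1},\Lambda].
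\end{equation}

\vskip4pt
{\em Step 2. An explicit pair with $\Sigma>0$.}
Let $\ell=\frac{p-1}{p-2}$ and $m=\frac{q-1}{p-2}>\ell$. Put $G(s)=\cos^\ell(\pi s/2)$ for $|s|<1$ and $G(s)=0$ otherwise, and let $w(s)=\int_0^sG$. Fix a smooth odd function $\chi$ equal to $w(1)$ for $s\ge1/2$. Finally set
\[
\Phi=kG-\Phi_0,\qquad\Phi_0(s)=s\,(1-s^2)_+^{m+1},
\]
where $k\in C_c^\infty(]-1,1[)$ is odd, non-negative on $[0,1[$, and will be chosen below. With $s=x/r$ define
\[
W=hr\,w(s),\qquad\psi=J\chi(s)+\frac{hrz}\tau\,\Phi(s),\qquad u=W_x=hG(s),\qquad B=(W_t-\psi_y,\ \psi_x),
\]
all extended by zero for $z\le0$. By \eqref{sizes}, the functions $W,\psi,u,W_t,D\psi,Du$ are continuous for $t>0$. Hence $u_t=\dv B$ in the sense of distributions.

Differentiation gives the components of $X=X[u,B]$:
\[
X_1=G',\qquad X_2=\gamma G-\sigma sG',\qquad X_4=j\chi'+\Phi',
\]
\[
X_3=\sigma sX_4-\big[\beta sG+n\Phi+\mu(\chi-w)\big].
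\]
They are bounded, and they vanish for $|s|\ge1$. The function $\Sigma(X)$ is even in $s$, and for $0\le s<1$
\[
\Sigma(X)=\gamma G\,(j\chi'+\Phi')+|G'|\,\big[\beta sG+n\Phi+\mu(\chi-w)\big].
\]
On this interval
\[
\frac s{1-s}\le\frac{|G'|}G\le\frac C{1-s},\qquad|\chi'|+|\Phi_0'|\le CG,\qquad|\chi-w|+\Phi_0\le C(1-s)G .
\]
The part $kG$ of $\Phi$ contributes $\gamma k'G^2+(n-\gamma)kG|G'|\ge\gamma k'G^2$. Therefore
\[
\Sigma(X)\ge G^2\Big(\gamma k'+\frac{\beta_0s^2}{1-s}-C_0\Big),
\]
with $C_0$ independent of $k$. Choose $s_1<1$ such that $\beta_0s^2/(1-s)\ge2(C_0+1)$ on $[s_1,1[$. Let $k=(C_0+1)s$ on $[0,s_1]$, and continue it so that
\[
k'\ge-\frac{\beta_0}{2\sup\gamma}\,\frac{s^2}{1-s}\qquad\text{on $[s_1,1[$}.
\]
The right-hand side is not integrable at $s=1$, so $k$ can be brought to zero before that point. With this choice $\Sigma(X)\ge G^2$.

As $s\uparrow1$ we have $k=\chi'=0$. Since $m>\ell$, up to factors bounded above and below uniformly in $(y,t)$,
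\[
-X_1\simeq X_2\simeq(1-s)^{\frac1{p-2}},\qquad -X_3\simeq(1-s)^{\frac{p-1}{p-2}},\qquad X_4\simeq(1-s)^{\frac{q-1}{p-2}} .
\]
By symmetry there is $s_0<1$ such that \eqref{diag} holds for $s_0\le|s|<1$, with a fixed $\Lambda$. On the open set $O=\{z>0,\ |s|<s_0\}$, the state $X$ stays in a compact subset $\mathcal C$ of $\{\Sigma>0\}$.

\vskip4pt
{\em Step 3. Splitting the states.}
Let
\[
\mathcal K_M=\{X\in\R^4:\ |X|<M,\ X_1X_3>1/M,\ X_2X_4>1/M\}.
\]
On $\mathcal K_M$, condition \eqref{diag} holds with $\Lambda=\Lambda(M,p,q)$. Let $\mathcal U_M$ be the union of the segments $[X,X']$ with $X,X'\in\mathcal K_M$ and $\Sigma(X-X')=0$. This set is bounded and contains $\mathcal K_M$. It is open, because such segments can be slightly translated.

We claim that every $X$ with $\Sigma(X)>0$ lies in some $\mathcal U_M$. This is clear if $X_1X_3$ and $X_2X_4$ are both positive. Otherwise, by symmetry, we may assume $X_1X_3>|X_2X_4|$. Choose $Y_2>|X_2|$ and $Y_4>|X_4|$ with $Y_2Y_4=d^2X_1X_3$ for some $d\in\,]0,1[$. Put $Y_1=dX_1$ and $Y_3=-dX_3$. Then $\Sigma(Y)=0$, and both products are positive at $X\pm Y$. This proves the claim.

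By compactness we can fix $M$ with $\mathcal C\subset\mathcal U_M$. We drop the index $M$.

\vskip4pt
{\em Step 4. Convex integration.}
Let $V\Subset O$ be open and let $\eps>0$. Suppose that $Dv$ and $E$ are continuous in $V$, with $X[v,E]\in\mathcal U$. We claim that there are $\varphi\in C^1_c(V)$ and $\tilde E\in C_c(V;\R^2)$ such that
\[
\varphi_t=\dv\tilde E,\qquad|\varphi|\le\eps,\qquad X[v+\varphi,E+\tilde E]\in\mathcal U\ \text{ in $V$},
\]
and the new state lies in $\mathcal K$ on a compact set $F\subset V$ with $|F|\ge|V|/4$.

Fix $P\in V$, with state $X_P$. If $X_P\in\mathcal K$, no change is needed near $P$. Otherwise there is a segment $X_P+[d_-,d_+]Y\subset\mathcal U$ with endpoints in $\mathcal K$, where $d_-<0<d_+$ and $\Sigma(Y)=0$. Undoing the normalization at $P$, the vector $Y$ becomes a pair of orthogonal planar vectors $(c_1e,\,c_2e^\perp)$ with $|e|=1$.

Take a periodic $f$ with $d_-\le f''\le d_+$, such that $f''\in\{d_-,d_+\}$ on nine tenths of a period. Given a small cube $Q$ centred at $P$, take a cut-off $0\le\eta\le1$ supported inside $Q$ and equal to $1$ on nine tenths of $Q$. We choose $f$ and $\eta$ piecewise polynomial and of class $C^3$. With $\xi=L\,e\cdot(x,y)$ define
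\[
\Psi=c_1L^{-2}\eta f(\xi)\,e,\qquad\varphi=\dv\Psi,\qquad\tilde E=\Psi_t+D^\perp\big(c_2L^{-1}\eta f'(\xi)\big).
\]
Then $\varphi_t=\dv\tilde E$, and as $L\to\infty$
\[
\varphi=O(1/L),\qquad(D\varphi,\tilde E)=\eta f''(\xi)\,(c_1e,\,c_2e^\perp)+O(1/L).
\]
Recall that $\mathcal U$ and $\mathcal K$ are open. So for every small $Q$, and $L$ large depending on $Q$, the new state lies in $\mathcal U$ on $Q$, and in $\mathcal K$ on a compact subset of measure at least $|Q|/2$. By Vitali's theorem, finitely many disjoint such cubes cover half of $V$. This proves the claim.

Cover $O$, up to a null set, by countably many disjoint open cubes $V\Subset O$. In each of them apply the claim to $(u,B)$, then to the new pair on $V\setminus F$, and so on. Choose the numbers $\eps$ with finite total sum, and with sum at most $\frac12\inf_Vu$ in each cube. The corrected functions converge uniformly to a continuous $\hat u$ with
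\[
u/2\le\hat u\le2u .
\]
Their gradients and fluxes are locally uniformly bounded, by \eqref{sizes} and the boundedness of $\mathcal U$. At a.e.\ point of $O$ they are eventually constant, with state in $\mathcal K$. By dominated convergence $\hat u_t=\dv\hat B$, where $\hat B$ is the limit flux.

Thus \eqref{diag} holds for $(\hat u,\hat B)$ a.e.\ in $\{u>0\}$, with a fixed $\Lambda$. Elsewhere $D\hat u=\hat B=0$ a.e., and we put $a_i=1$ there. The function $\hat u$ vanishes for $y\le-\log t$, so it solves \eqref{CP} with $u_0=0$. It is positive on $\{x=0,\ y>-\log t\}$, so its support is unbounded for every $t>0$. \qed

\begin{remark}\label{auton}
The same $\hat u$ solves an equation with a Borel field $A(x,u,Du)$ which does not depend explicitly on $t$. Write ${\bf x}=(x,y)$. It is enough to show that $({\bf x},t)\mapsto({\bf x},\hat u,D\hat u)$ is injective on a Borel subset of $\{u>0\}$ of full measure. Indeed, by the Lusin--Souslin theorem, $t$ is then a Borel function of $({\bf x},\hat u,D\hat u)$ on that subset, and so are the coefficients.

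At a.e.\ point, $(\hat u,D\hat u)$ equals $(g,Dg)$, where $g$ belongs to a countable family of functions of the form $u+\text{polynomial}$. Each $g$ is analytic on the connected set $\{u>0\}$. Moreover $g_t\ne0$ a.e., because $u(0,y,t)$ is positive for large $t$ and tends to zero, and so is not a polynomial in $t$.

Suppose that injectivity fails. Then there are $f,g$ in the family, and a set of positive measure of points $({\bf x},t)$, such that
\[
(f,Df)({\bf x},t)=(g,Dg)({\bf x},t'),\qquad g_t({\bf x},t')\ne0,\qquad\text{for some $t'\ne t$}.
\]
Locally, $f({\bf x},t)=g({\bf x},t')$ defines $t'$ as an analytic function of $({\bf x},t)$. For one of countably many such functions, $Dt'$ vanishes on a set of positive measure, hence identically. So there are $t_1<t_2$ such that $u(\cdot,t_1)-u(\cdot,t_2)$ is a polynomial on an open subset of $\{u(\cdot,t_1)>0\}$. This set is connected, and it is contained in $\{u(\cdot,t_2)>0\}$ because $r_t>0$. By analyticity the identity holds on all of it.

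All the derivatives of $u(\cdot,t_1)$ are then bounded there near $(0,-\log t_1)$. But $\partial_x^iu(0,y,t_1)=G^{(i)}(0)\,h\,r^{-i}$ is unbounded as $z\downarrow0$ for some $i$, since $G$ is not a polynomial near $0$. This contradiction proves the assertion.
\end{remark}

\end{document}
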